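# On Sobolev extension from special Lipschitz domains in high and infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the constant in the Calderón–Stein extension theorem depends on the dimension. Over all epigraphs of $M$-Lipschitz functions of $n$ variables, $M\geqslant1$, the best constant for the extension of $\mathrm W^{k,p}$ functions is comparable to $M^k\min(n,p)^{(k-1)/2}$, up to factors depending only on $k$. This holds for all $k\geqslant 1$ and $p\in[1,+\infty]$. In particular, the constant stays bounded as $n\to+\infty$ whenever $p$ is finite.

A single linear operator gives dimension-free homogeneous estimates for all orders and all finite $p$. It also acts on Bessel potential spaces of every real order.

As an application, we extend Gaussian Sobolev functions of every order from Lipschitz epigraphs in the Wiener space, and we describe the space of restrictions.

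**Contents.** 1. Introduction. 2. Smoothing of Lipschitz functions on the whole space. 3. Extension operators on special Lipschitz domains. 4. On the optimal constant. 5. Applications: Lipschitz epigraphs in the Wiener space.

## 1 Introduction

### 1.1 Motivations and main results

Our aim is to find out whether Sobolev functions can be extended across a Lipschitz graph at a cost that does not grow with the dimension. Let $\varphi:\mathbb R^n\to\mathbb R$ be $M$-Lipschitz, with $M\geqslant1$, and consider the special Lipschitz domain
$$\Omega:=\{(x,y)\in\mathbb R^n\times\mathbb R\mid y>\varphi(x)\}.$$
By the theorems of Calderón [Cal61] and Stein [Ste70, Chapter VI], every $u\in\mathrm W^{k,p}(\Omega)$ has an extension $U$ such that
$$\|U\|_{\mathrm W^{k,p}(\mathbb R^{n+1})}\leqslant C(n,k,p,M)\,\|u\|_{\mathrm W^{k,p}(\Omega)}.\tag{1.1}$$
We measure derivatives in the Hilbert–Schmidt norm. This is the norm for which $\|\nabla^kU\|_{\mathrm L^2}=\|(-\Delta)^{k/2}U\|_{\mathrm L^2}$, and the one used in Malliavin calculus.

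For $k=1$, the vertical reflection gives (1.1) with a constant independent of $n$. For $k\geqslant2$, the reflection is not regular enough. Calderón then uses singular integrals supported in a cone, Stein a regularized distance built on a Whitney decomposition, and Rychkov [Ryc99] a reproducing formula supported in a cone. The resulting bounds all depend on $n$. To our knowledge, no dimension-free bound was known for any $k\geqslant 2$, even for $p=2$.

The question belongs to the search for dimension-free estimates begun by Stein [Ste83], and it also arises in infinite dimension. Bogachev, Pilipenko and Shaposhnikov [BPS14] showed that Gaussian Sobolev functions on a convex domain may fail to extend. For a long time, positive results were essentially limited to half-spaces, see also [CL14]. Recently, Wang, Zhang and Zhao [WZZ26] and Wang, Yu, Zhang, Zhang and Zhao [WYZ+26] obtained first order extension operators for balls, ellipsoids and uniformly $\mathrm C^1$ domains. The introduction of [WYZ+26] asks whether the classical extension theorems survive in infinite dimension, and names the lack of dimension-free estimates among the obstacles.

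Other quantitative aspects of extension have been studied. Burenkov and Gorbunov [BG97] treated the growth in $k$ for a fixed domain, and Frank and Ivanisvili [FI26] computed the optimal $\mathrm W^{1,2}$ constant of a planar sector. For the related problem of extending Whitney fields of class $\mathrm C^m$, Chang [Cha17] replaced the classical exponential bound in $n$ by a polynomial one.

We prove the following results.

- **Dimension-free extension:** Theorems 3.3 and 3.4. There is one linear extension operator $\mathrm E$ such that, for all $k\in\mathbb N$ and $p\in[1,+\infty)$,
$$\|\nabla^k\mathrm Eu\|_{\mathrm L^p(\mathbb R^{n+1})}\lesssim_{k,p,M}\|\nabla^ku\|_{\mathrm L^p(\Omega)}.$$
It is also an extension operator for $\mathrm H^{s,p}$, for all $s\in\mathbb R$ and $p\in(1,+\infty)$, with bounds independent of $n$.

- **The optimal constant:** Theorem 4.2. For all $k\geqslant1$ and $p\in[1,+\infty]$, the best constant in (1.1) satisfies
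$$C(n,k,p,M)\sim_k M^k\min(n,p)^{\frac{k-1}2}.$$
The upper bound is attained by a linear operator, and the lower bound holds for arbitrary extensions.

- **Extension in the Wiener space:** Theorem 5.1. On the epigraph of a function which is Lipschitz along the Cameron–Martin space, we characterize the restrictions of Gaussian Sobolev functions of every order, for $p\in(1,+\infty)$, and we extend them by one linear operator. If such a set is an extension domain at order one, it is one at all orders. This is the case when $\varphi$ is bounded above.

The difficulty is the following. Gaussian smoothing at scale $r$ gives dimension-free bounds on all derivatives of a $1$-Lipschitz function, but it may move the function by as much as $r\sqrt n$. An extension operator needs an error of size $r$ at every point, and no smoothing achieves both in the uniform norm.

The **first key point** is Proposition 2.2. We correct the Gaussian smoothing only where its increments are large. The derivatives are then controlled by a weight which is not bounded uniformly in $n$. However, each increment is the divergence of a small vector field, so a Friedrichs inequality holds on the set where it is large. As a result, the weight can be absorbed by derivatives of the function that it multiplies.

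The **second key point** is that these derivatives are available. We use a one-dimensional version of Rychkov's formula, in the vertical variable only, with smooth cut-off functions in place of $\mathbf 1_\Omega$. In the Leibniz rule, a term with $l$ derivatives on the cut-off has only $k-l$ derivatives on $u$, and absorbing the weight costs at most $l$ more.

Several ingredients are borrowed. The vertical kernel is Stein's, and the algebra of the reproducing formula is Rychkov's. Hilbert–Schmidt bounds for Gaussian smoothing go back to Gross [Gro67]. Keeping only large increments is the thresholding idea familiar from wavelet theory [DJ94]. The lower bound uses a moment matching argument of Lindeberg type [Lin22]. As in [Gau24, Corollary 3.4 and Proposition 2.9], we prove decoupled homogeneous estimates on a complete space rather than working modulo polynomials, and we pass from inhomogeneous to homogeneous norms by dilation.

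### 1.2 Notation and standing conventions

We let $\mathbb N=\{0,1,\dots\}$. The notation $A\lesssim_{a,b}B$ stands for $A\leqslant CB$ with $C$ depending only on $a,b$, and $\sim_{a,b}$ stands for the two-sided estimate. **No implicit constant depends on the dimension.** The open $r$-neighborhood of a set $F$ is written $F^r$.

#### Arrays of derivatives

We denote by $\nabla^ku$ the array of all $\partial_{i_1}\cdots\partial_{i_k}u$, and by $|\nabla^ku|$ its Euclidean norm. We set $\|u\|_{\mathrm W^{k,p}}:=\sum_{l\leqslant k}\|\nabla^lu\|_{\mathrm L^p}$, and we use the same notation for array-valued functions $h$. One has $|\nabla|h||\leqslant|\nabla h|$.

The Euclidean norm is multiplicative on tensor products and invariant under permutations of indices. Hence the Leibniz and chain rules give, for scalar functions $\chi$ and $g$,
$$|\nabla^k(\chi v)-\chi\nabla^kv|\leqslant\sum_{l=1}^k\binom kl|\nabla^l\chi|\,|\nabla^{k-l}v|,\tag{1.2}$$
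$$|\nabla^l(\Theta\circ g)|\lesssim_l\sum_{e=1}^l|\Theta^{(e)}(g)|\sum_{\substack{l_1+\dots+l_e=l\\ l_i\geqslant1}}|\nabla^{l_1}g|\cdots|\nabla^{l_e}g|.\tag{1.3}$$

#### Measures and parameters

In Sections 2, 3.1 and 3.2, we treat two measures at once. For $\kappa\in\{0,1\}$, we equip $\mathbb R^n$ with $\mathrm d\mu_\kappa:=e^{-\kappa|x|^2/2}\mathrm dx$, and $\mathbb R^{n+1}$ with $\mathrm d\mu_\kappa\,\mathrm dy$. The case $\kappa=1$ is needed only in Section 5.

- If $\kappa=0$, we allow $p\in[1,+\infty]$ and set $\nu:=\min(n,p)$.
- If $\kappa=1$, we allow $p\in[1,+\infty)$ and set $\nu:=p$.

The constructions depend on a parameter $q\in[1,+\infty)$, but not on $p$ or $k$. We set
$$\Lambda:=1+\frac\nu q,\qquad\rho(x,y):=y-\varphi(x),\qquad\Sigma_j:=\{|\rho|<3\cdot2^j\},\quad j\in\mathbb Z.$$
The choice $q=1$ is enough for all the dimension-free statements.

## 2 Smoothing of Lipschitz functions on the whole space

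### 2.1 Gaussian semigroups, usual properties

Let $Z$ be a standard Gaussian vector in $\mathbb R^n$. The semigroup generated by $\Delta-\kappa x\cdot\nabla$ is
$$T_tf(x):=\mathbb E f(a_tx+b_tZ),$$
where $(a_t,b_t)=(1,\sqrt{2t})$ if $\kappa=0$, and $(a_t,b_t)=(e^{-t},\sqrt{1-e^{-2t}})$ if $\kappa=1$. In both cases, $a_t/b_t\leqslant t^{-1/2}$.

**Lemma 2.1.** *Let $f:\mathbb R^n\to\mathbb R$ be $1$-Lipschitz, and let $0<s<t$. The following hold.*

1. *For $l\geqslant1$, $|\nabla^lT_tf|\leqslant\sqrt{(l-1)!}\;t^{(1-l)/2}$.*
2. *For compactly supported $g\in\mathrm W^{1,1}(\mathbb R^n)$,*
$$\Big|\int(T_tf-T_sf)\,g\,\mathrm d\mu_\kappa\Big|\leqslant t\int|\nabla g|\,\mathrm d\mu_\kappa.$$
3. *$|T_tf(x)-f(x)|\leqslant\kappa t|x|+\sqrt{2nt}$.*

*Proof.* — Let $H_\alpha$ be the Hermite polynomials, which are orthogonal with $\mathbb EH_\alpha(Z)^2=\alpha!$. For bounded $g$, differentiating the Gaussian density gives
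$$\partial^\alpha T_tg(x)=(a_t/b_t)^{|\alpha|}\,\mathbb E[g(a_tx+b_tZ)H_\alpha(Z)].$$
By Bessel's inequality,
$$|\nabla^mT_tg|^2=\sum_{|\alpha|=m}\frac{m!}{\alpha!}|\partial^\alpha T_tg|^2\leqslant m!\,t^{-m}\,T_t|g|^2.$$
Since $\partial_iT_tf=a_tT_t\partial_if$, point 1 follows by taking $g=\partial_if$ and summing over $i$.

The integral in point 2 equals $-\int_s^t\int\nabla T_\tau f\cdot\nabla g\,\mathrm d\mu_\kappa\,\mathrm d\tau$, and $|\nabla T_\tau f|\leqslant1$. Finally, $|T_tf(x)-f(x)|\leqslant(1-a_t)|x|+b_t\mathbb E|Z|$, which gives point 3. ∎

### 2.2 The smoothing result and the cut-off functions

**Proposition 2.2.** *Let $f:\mathbb R^n\to\mathbb R$ be $1$-Lipschitz, $r>0$ and $q\geqslant1$. There exist a real function $f^*\in\mathrm C^\infty(\mathbb R^n)$ and a Borel function $w\geqslant1$, both independent of $p$, such that for all $l\geqslant1$,*
$$|f^*-f|\leqslant r,\qquad|\nabla^lf^*|\lesssim_lq^{\frac{l-1}2}r^{1-l}w^l.\tag{2.1}$$
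*Moreover, for every closed set $F\subset\mathbb R^n$ and every array-valued $h\in\mathrm W^{l,p}_{\rm loc}(F^r)$,*
$$\|w^lh\|_{\mathrm L^p(F)}\lesssim_l\Lambda^l\sum_{e=0}^lr^e\|\nabla^eh\|_{\mathrm L^p(F^r)}.\tag{2.2}$$

*Proof.* — **Step 1:** The construction. For $i\in\mathbb N$, set
$$\tau_i:=\frac{4^{-i}r^2}q,\qquad\varepsilon_i:=\frac{2^{-i/4}r}{16},\qquad d_i:=T_{\tau_{i+1}}f-T_{\tau_i}f,\qquad B_i:=\{|d_i|>\varepsilon_i\}.$$
Then
$$\frac{\tau_i}{\varepsilon_i^2}=\frac{256}q\,2^{-3i/2}.\tag{2.3}$$
By Lemma 2.1, each $d_i$ is $2$-Lipschitz, $f=T_{\tau_0}f+\sum_id_i$, and
$$|d_i(x)|\leqslant2\kappa\tau_i|x|+3\sqrt{n\tau_i}.\tag{2.4}$$
In particular, a bounded set meets only finitely many $B_i$.

Fix $\sigma\in\mathrm C_c^\infty(\mathbb R,[-2,2])$ with $\sigma(s)=s$ on $[-1,1]$, and let $\Theta(s):=s-\sigma(s)$. We define
$$f^*:=T_{\tau_0}f+\sum_{i\in\mathbb N}\varepsilon_i\Theta(d_i/\varepsilon_i),\qquad w:=\max\Big(1,\sup_i2^i\mathbf 1_{B_i}\Big).$$
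The $i$-th term vanishes outside $B_i$, together with all its derivatives. The sum is thus locally finite, and $f^*$ is smooth. We also have
$$|f-f^*|=\Big|\sum_i\varepsilon_i\sigma(d_i/\varepsilon_i)\Big|\leqslant2\sum_i\varepsilon_i\leqslant r.$$

**Step 2:** The derivatives. By Lemma 2.1, $|\nabla^ld_i|\lesssim_l\tau_i^{(1-l)/2}$. Since $\sqrt{\tau_i}\leqslant16\varepsilon_i$, the chain rule (1.3) yields
$$|\nabla^l[\varepsilon_i\Theta(d_i/\varepsilon_i)]|\lesssim_l\mathbf 1_{B_i}\sum_{e=1}^l\varepsilon_i^{1-e}\tau_i^{\frac{e-l}2}\lesssim_l\mathbf 1_{B_i}\tau_i^{\frac{1-l}2}.$$
Therefore
$$|\nabla^lf^*|\lesssim_lq^{\frac{l-1}2}r^{1-l}\Big(1+\sum_i2^{i(l-1)}\mathbf 1_{B_i}\Big).$$
The last factor is at most $3w^l$, which proves (2.1).

**Step 3:** A Friedrichs inequality near $B_i$. Let $p<+\infty$, and let $g\in\mathrm W^{1,p}(\mathbb R^n)$ be non-negative, with compact support in $\{|d_i|\geqslant\varepsilon_i/2\}$. The sign of $d_i$ is locally constant near this support, so point 2 of Lemma 2.1 applies to $\operatorname{sgn}(d_i)g^p$. With Hölder's inequality, it gives
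$$\frac{\varepsilon_i}2\|g\|_{\mathrm L^p}^p\leqslant\int|d_i|\,g^p\,\mathrm d\mu_\kappa\leqslant p\,\tau_i\|g\|_{\mathrm L^p}^{p-1}\|\nabla g\|_{\mathrm L^p}.$$
Hence
$$\|g\|_{\mathrm L^p}\leqslant\frac{2p\tau_i}{\varepsilon_i}\|\nabla g\|_{\mathrm L^p}.\tag{2.5}$$

**Step 4:** Iteration. Still for $p<+\infty$, let $G_0$ be the intersection of $F\cap B_i$ with a ball. Set $\delta:=\varepsilon_i/(4l)$ and $G_{m+1}:=G_m^\delta$. The closure of $G_l$ is a compact subset of $F^r$, on which $|d_i|\geqslant\varepsilon_i/2$.

Let $m<l$, and let $H\in\mathrm W^{1,p}_{\rm loc}(F^r)$ be array-valued. We apply (2.5) to $g=(1-\operatorname{dist}(\cdot,G_m)/\delta)_+|H|$. Since $\varepsilon_i\leqslant r$, we obtain
$$\|H\|_{\mathrm L^p(G_m)}\leqslant8l\,\frac{p\tau_i}{\varepsilon_i^2}\Big(\|H\|_{\mathrm L^p(G_{m+1})}+r\|\nabla H\|_{\mathrm L^p(G_{m+1})}\Big).$$
We use this for $m=0,\dots,l-1$ in turn, with $H=r^e\nabla^eh$ and $e\leqslant m$. The outcome is
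$$\|h\|_{\mathrm L^p(F\cap B_i)}\lesssim_l\Big(\frac{p\tau_i}{\varepsilon_i^2}\Big)^l\sum_{e=0}^lr^e\|\nabla^eh\|_{\mathrm L^p(F^r)}.\tag{2.6}$$

If $\kappa=0$ and $B_i\neq\emptyset$, then $9n\tau_i/\varepsilon_i^2>1$ by (2.4). So for $\kappa=0$, the estimate (2.6) holds trivially with the factor $n\tau_i/\varepsilon_i^2$ in place of $p\tau_i/\varepsilon_i^2$, for every $p\in[1,+\infty]$. In all cases, it thus holds with the factor $\nu\tau_i/\varepsilon_i^2$.

Finally, $w^l\leqslant1+\sum_i2^{il}\mathbf 1_{B_i}$, and by (2.3),
$$1+\sum_i2^{il}\Big(\frac{\nu\tau_i}{\varepsilon_i^2}\Big)^l=1+\Big(\frac{256\,\nu}q\Big)^l\sum_i2^{-il/2}\lesssim_l\Lambda^l.$$
This proves (2.2). ∎

The next corollary is all that we will use from this section.

**Corollary 2.3.** *For each $j\in\mathbb Z$, there exists $\chi_j\in\mathrm C^\infty(\mathbb R^{n+1},[0,1])$, independent of $p$, such that*
$$\chi_j=1\text{ on }\{\rho\geqslant2^{j+1}\},\qquad\chi_j=0\text{ on }\{\rho\leqslant-2^{j+1}\},$$
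*and such that for all $l\geqslant1$ and all array-valued $h\in\mathrm W^{l,p}(\Sigma_j)$,*
$$\big\||\nabla^l\chi_j|\,h\big\|_{\mathrm L^p(\Sigma_j)}\lesssim_lM^lq^{\frac{l-1}2}\Lambda^l\sum_{e=0}^l2^{-j(l-e)}\|\nabla^eh\|_{\mathrm L^p(\Sigma_j)}.\tag{2.7}$$

*Proof.* — We apply Proposition 2.2 with $f=\varphi/M$ and $r=2^j/M$, and we set $g(x,y):=2^{-j}y-f^*(x)/r$. Since $2^{-j}\leqslant1/r$, the estimates (2.1) give
$$|g-2^{-j}\rho|\leqslant1,\qquad|\nabla^lg|\lesssim_lq^{\frac{l-1}2}(w/r)^l.$$
Let $\chi_j:=\zeta\circ g$, where $\zeta:\mathbb R\to[0,1]$ is a fixed smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. Then $\chi_j$ takes the required values, and by (1.3),
$$|\nabla^l\chi_j|\lesssim_lq^{\frac{l-1}2}(w/r)^l\,\mathbf 1_{\{|\rho|\leqslant2^{j+1}\}}.$$

For fixed $y$, let $F:=\{x\mid|\rho(x,y)|\leqslant2^{j+1}\}$. Since $Mr=2^j$, we have $F^r\times\{y\}\subset\Sigma_j$. It remains to apply (2.2) to $h(\cdot,y)$ for almost every $y$, to take the $\mathrm L^p$ norm in $y$, and to use $r^{e-l}\leqslant M^l2^{-j(l-e)}$. ∎

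## 3 Extension operators on special Lipschitz domains

### 3.1 Vertical averages

Let $\mathcal K$ be the space of real Schwartz functions on $\mathbb R$ supported in $[4,+\infty)$. For $K\in\mathcal K$ and $j\in\mathbb Z$, we set
$$K_jv(x,y):=\int K(\lambda)\,v(x,y+2^j\lambda)\,\mathrm d\lambda.$$
The space $\mathcal K$ is stable under convolution, and $(K*K')_j=K_jK'_j$.

On $\{\rho>-3\cdot2^j\}$, the function $K_jv$ involves only the values of $v$ in $\Omega$. If $v\in\mathrm W^{k,p}(\Omega)$, then by Minkowski's inequality $K_jv$ is of class $\mathrm W^{k,p}$ on that set, with
$$\nabla^lK_jv=K_j\nabla^lv\quad\text{on }\{\rho>-3\cdot2^j\},\qquad l\leqslant k.\tag{3.1}$$

**Lemma 3.1.** *Let $K\in\mathcal K$. For array-valued functions $v$ and $(g_j)_{j\in\mathbb Z}$,*
$$\Big\|\big(\|K_jv\|_{\mathrm L^p(\Sigma_j)}\big)_j\Big\|_{\ell^p}\lesssim_K\|v\|_{\mathrm L^p(\Omega)},\tag{3.2}$$
$$\Big\|\sum_j|K_j(\mathbf 1_{\Sigma_j}g_j)|\Big\|_{\mathrm L^p(\mathbb R^{n+1})}\lesssim_K\Big\|\big(\|g_j\|_{\mathrm L^p(\Sigma_j)}\big)_j\Big\|_{\ell^p}.\tag{3.3}$$

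*Proof.* — It suffices to argue on one vertical line, where we may assume $\varphi(x)=0$. The kernel of $K_j$ has modulus $N_j(y,z):=2^{-j}|K(2^{-j}(z-y))|$. Its integral in either variable is $\|K\|_{\mathrm L^1}$. By the support and the decay of $K$,
$$\int_{|y|<3\cdot2^j}N_j(y,z)\,\mathrm dy\lesssim_K\frac{2^j}{|z|}\mathbf 1_{\{z>2^j\}},\qquad\int_{|z|<3\cdot2^j}N_j(y,z)\,\mathrm dz\lesssim_K\frac{2^j}{|y|}\mathbf 1_{\{y<-2^j\}}.$$
The sum over $j$ of each right-hand side is at most $2$. Both estimates follow from Schur's test. ∎

By [Ste70, Chapter VI, Section 3.2, Lemma 1], there is a continuous, rapidly decreasing function $\psi^0$ on $[1,+\infty)$ with integral $1$, whose moments of positive order all vanish. Take a real $\beta\in\mathrm C_c^\infty((4,5))$ with integral $1$. Then
$$\psi(\lambda):=\int_1^{+\infty}\psi^0(t)\,\beta(\lambda/t)\,\frac{\mathrm dt}t$$
belongs to $\mathcal K$ and has the same moments as $\psi^0$. With $\tilde\psi:=\frac12\psi(\cdot/2)$, we define, following [Ryc99],
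$$\Phi:=\psi-\tilde\psi,\qquad\Psi:=2(\psi+\tilde\psi)-(\psi+\tilde\psi)*(\psi^{*2}+\tilde\psi^{*2}),\qquad S:=2\psi^{*2}-\psi^{*4}.$$
These three functions are in $\mathcal K$. Since $\tilde\psi_j=\psi_{j+1}$,
$$\Psi_j\Phi_j=\Phi_j\Psi_j=S_j-S_{j+1},\qquad\int S=1.\tag{3.4}$$

The Fourier transforms of $\psi$ and $\tilde\psi$ equal $1$ to infinite order at the origin, so all moments of $\Phi$ and $\Psi$ vanish. Consequently, the functions $\Phi^{[0]}:=\Phi$ and $\Phi^{[m+1]}(\lambda):=\int_\lambda^{+\infty}\Phi^{[m]}$ belong to $\mathcal K$. For $v\in\mathrm W^{m,p}(\Omega)$, integration by parts gives
$$\Phi_jv=2^{jm}\,\Phi^{[m]}_j\partial_y^mv\quad\text{on }\Sigma_j.\tag{3.5}$$

### 3.2 Sobolev spaces of integer order

Let $u\in\mathrm L^p(\Omega)$, extended by $0$. For integers $a\leqslant b$, we set
$$\mathrm E_au:=S_bu+\sum_{a\leqslant j<b}\Psi_j(\chi_j\Phi_ju)\qquad\text{on }\{\rho>-2^b\}.\tag{3.6}$$
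By (3.4), replacing $b$ with $b+1$ changes the right-hand side by $-\Psi_b((1-\chi_b)\Phi_bu)$, which vanishes on $\{\rho>-2^b\}$. Thus (3.6) defines a function $\mathrm E_au$ on the whole of $\mathbb R^{n+1}$. On arrays, $\mathrm E_a$ acts entry by entry.

**Lemma 3.2.** *For array-valued $u\in\mathrm L^p(\Omega)$, the limit $\mathrm Eu:=\lim_{a\to-\infty}\mathrm E_au$ exists in $\mathrm L^1_{\rm loc}(\mathbb R^{n+1})$. It satisfies $\mathrm Eu=u$ on $\Omega$, and*
$$\|\mathrm Eu\|_{\mathrm L^p(\mathbb R^{n+1})}\lesssim\|u\|_{\mathrm L^p(\Omega)}.$$

*Proof.* — On $\{\rho>-2^a\}$, we have $\mathrm E_au=S_au$. Since $(S_a)$ is an approximate identity and $u=0$ outside $\Omega$, the functions $\mathbf 1_{\{\rho>-2^a\}}\mathrm E_au$ converge to $u$ in $\mathrm L^1_{\rm loc}$.

Now consider a point where $\rho=-s<0$, and choose $b$ with $2^{b-1}\leqslant s<2^b$. We write each term of (3.6) as an integral of $u(x,\varphi(x)+z)$ against a kernel in $z>0$.

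For $j<b$, the kernel of $\Psi_j\chi_j\Phi_j$ vanishes unless $z\geqslant2^{j+1}$. It is bounded by
$$2^{-j}(|\Psi|*|\Phi|)(2^{-j}(z+s))\lesssim2^j(z+s)^{-2}.$$
The kernel of $S_b$ vanishes unless $z\geqslant3\cdot2^b$, and it is bounded by a constant times $2^b(z+s)^{-2}$. Summing these bounds,
$$|S_bu|+\sum_{j<b}|\Psi_j(\chi_j\Phi_ju)|\lesssim\int_0^{+\infty}\frac{\min(z,s)}{(z+s)^2}\,|u(x,\varphi(x)+z)|\,\mathrm dz.$$
The last kernel has integral $\log2$ in each variable, so the right-hand side has $\mathrm L^p$ norm at most $\|u\|_{\mathrm L^p(\Omega)}$. We conclude by dominated convergence, applied to $\mathbf 1_{\{\rho\leqslant-2^a\}}\mathrm E_au$. ∎

**Theorem 3.3.** *Let $\varphi$ be $M$-Lipschitz with $M\geqslant1$, and let $q\geqslant1$. The linear extension operator $\mathrm E$ maps $\mathrm W^{k,p}(\Omega)$ into $\mathrm W^{k,p}(\mathbb R^{n+1})$ for all $k\in\mathbb N$ and all allowed $p$. For $k\geqslant1$,*
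$$\|\nabla^k\mathrm Eu\|_{\mathrm L^p(\mathbb R^{n+1})}\lesssim_kM^k\,q^{\frac{k-1}2}\Big(1+\frac\nu q\Big)^k\,\|\nabla^ku\|_{\mathrm L^p(\Omega)}.\tag{3.7}$$
*Here $\nu=\min(n,p)$ for the Lebesgue measure, and $\nu=p<+\infty$ for the measure $\mathrm d\mu_1\,\mathrm dy$.*

*Proof.* — Let $k\geqslant 1$ and $u\in\mathrm W^{k,p}(\Omega)$.

**Step 1:** We differentiate (3.6). The function $\chi_j$ is supported in $\{\rho\geqslant-2^{j+1}\}$, and its derivatives are bounded on $B\times\mathbb R$ for every ball $B\subset\mathbb R^n$. By (3.1), $\chi_j\Phi_ju\in\mathrm W^{k,p}(B\times\mathbb R)$, and on this space $\Psi_j$ commutes with derivatives. Set
$$g_j:=\nabla^k(\chi_j\Phi_ju)-\chi_j\Phi_j\nabla^ku.$$
By (1.2), $g_j$ is supported in $\{|\rho|\leqslant2^{j+1}\}$, and
$$|g_j|\leqslant\sum_{l=1}^k\binom kl|\nabla^l\chi_j|\,|\Phi_j\nabla^{k-l}u|.\tag{3.8}$$
For $j\geqslant b$, the function $\Psi_jg_j$ vanishes on $\{\rho>-2^b\}$. Hence $\mathrm E_au\in\mathrm W^{k,p}_{\rm loc}(\mathbb R^{n+1})$, with
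$$\nabla^k\mathrm E_au=\mathrm E_a\nabla^ku+\sum_{j\geqslant a}\Psi_jg_j.\tag{3.9}$$

**Step 2:** We estimate $g_j$. Let $h:=\Phi_j\nabla^{k-l}u$ and $0\leqslant e\leqslant l$. By (3.1) and (3.5), we have on $\Sigma_j$
$$2^{-j(l-e)}|\nabla^eh|=\big|\Phi_j^{[l-e]}\partial_y^{l-e}\nabla^{k-l+e}u\big|\leqslant\big|\Phi_j^{[l-e]}\nabla^ku\big|.$$
Together with (2.7) and (3.8), this gives
$$\|g_j\|_{\mathrm L^p(\Sigma_j)}\lesssim_kM^kq^{\frac{k-1}2}\Lambda^k\sum_{m=0}^k\big\|\Phi_j^{[m]}\nabla^ku\big\|_{\mathrm L^p(\Sigma_j)}.$$
Applying (3.3) and then (3.2), we obtain
$$\Big\|\sum_j|\Psi_jg_j|\Big\|_{\mathrm L^p(\mathbb R^{n+1})}\lesssim_kM^kq^{\frac{k-1}2}\Lambda^k\|\nabla^ku\|_{\mathrm L^p(\Omega)}.\tag{3.10}$$

**Step 3:** We let $a\to-\infty$. By Lemma 3.2 and (3.10), both $\mathrm E_au$ and the right-hand side of (3.9) converge in $\mathrm L^1_{\rm loc}$. Therefore
$$\nabla^k\mathrm Eu=\mathrm E\nabla^ku+\sum_{j\in\mathbb Z}\Psi_jg_j$$
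in the sense of distributions on $\mathbb R^{n+1}$, and (3.7) follows. The same estimate at each lower order shows that $\mathrm Eu\in\mathrm W^{k,p}(\mathbb R^{n+1})$. ∎

### 3.3 Bessel potential spaces

Here $\kappa=0$ and $q=1$. We write $\mathrm H^{s,p}:=(\mathrm I-\Delta)^{-s/2}\mathrm L^p(\mathbb R^{n+1})$ and $\mathrm PU:=\mathrm E(U_{|\Omega})$. We need two known dimension-free estimates, valid for $p\in(1,+\infty)$.

- Stein's theorem on Riesz transforms [Ste83] gives $\|\nabla U\|_{\mathrm L^p}\sim_p\|(-\Delta)^{1/2}U\|_{\mathrm L^p}$. It extends to arrays by Gaussian randomization, so by iteration
$$\|\nabla^{2l}U\|_{\mathrm L^p}\sim_{l,p}\|\Delta^lU\|_{\mathrm L^p}.\tag{3.11}$$
- Cowling's theorem on symmetric contraction semigroups [Cow83] gives, for $\lambda>0$ and $t\in\mathbb R$,
$$\|(\lambda^2-\Delta)^{it}\|_{\mathrm L^p\to\mathrm L^p}\lesssim_pe^{\pi|t|}.\tag{3.12}$$

**Theorem 3.4.** *Let $s\in\mathbb R$ and $p\in(1,+\infty)$. The operator $\mathrm P$ acts on $\mathrm H^{s,p}$, by continuous extension when $s<0$, and for all $\lambda>0$,*
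$$\|(\lambda^2-\Delta)^{s/2}\mathrm PU\|_{\mathrm L^p}\lesssim_{s,p,M}\|(\lambda^2-\Delta)^{s/2}U\|_{\mathrm L^p},\qquad U\in\mathrm H^{s,p}.\tag{3.13}$$
*If $s\geqslant0$, this also holds for $\lambda=0$. Moreover, $\mathrm PU=U$ on $\Omega$, and $\mathrm PU$ depends only on $U_{|\Omega}$. Thus $\mathrm P$ induces an extension operator on the restriction space $\mathrm H^{s,p}(\Omega)$, with a bound independent of $n$.*

*Proof.* — **Step 1:** The transpose of $\mathrm P$. The proofs in Section 3.2 used only the conclusion of Corollary 2.3, the identity (3.4), and the vanishing moments of $\Phi$. We may therefore reverse the direction of $y$, replace $\chi_j$ by $1-\chi_j$, and exchange $\Phi$ and $\Psi$. This gives an extension operator $\tilde{\mathrm E}$ for $\{\rho<0\}$, with the same bounds. It is the limit of
$$\tilde{\mathrm E}_aV:={}^tS_bV+\sum_{a\leqslant j<b}{}^t\Phi_j\big((1-\chi_j)\,{}^t\Psi_jV\big)\qquad\text{on }\{\rho<2^b\}.$$
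Let $\tilde{\mathrm P}V:=\tilde{\mathrm E}(V_{|\{\rho<0\}})$.

Take $U,V\in\mathrm C_c^\infty(\mathbb R^{n+1})$, and choose $b$ so that their supports lie in $\{|\rho|<2^b\}$. Then $\langle S_bU,V\rangle=0$. Each of the two defining formulas involves only values on its own side of the graph, so it may be applied directly to $U$ or $V$. By (3.4),
$$\langle\mathrm E_aU,V\rangle+\langle U,\tilde{\mathrm E}_aV\rangle=\sum_{a\leqslant j<b}\langle\Psi_j\Phi_jU,V\rangle=\langle S_aU,V\rangle.$$
Letting $a\to-\infty$, we find ${}^t\mathrm P=\mathrm I-\tilde{\mathrm P}$.

**Step 2:** The estimates. Since $\lambda^2(\lambda^2-\Delta)^{-1}$ is a contraction on $\mathrm L^p$, we have for $m\in\mathbb N$
$$\|(\lambda^2-\Delta)^mU\|_{\mathrm L^p}\sim_m\sum_{l=0}^m\lambda^{2(m-l)}\|\Delta^lU\|_{\mathrm L^p}.$$
By (3.11), Lemma 3.2 and Theorem 3.3, each term on the right is controlled separately under $\mathrm P$ and $\tilde{\mathrm P}$. This proves (3.13) for $s=2m$, for both operators and all $p\in(1,+\infty)$. The case $s=-2m$ follows by duality from Step 1.

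Stein's interpolation theorem for the family $(\lambda^2-\Delta)^z\mathrm P(\lambda^2-\Delta)^{-z}$, together with (3.12), gives all real $s$. For $s\geqslant0$, we then let $\lambda\to0$.

**Step 3:** The supports. Choose $k\in\mathbb N$ with $s\geqslant-k$. For $U\in\mathrm H^{s,p}$ and $V\in\mathrm C_c^\infty(\mathbb R^{n+1})$, we have $\langle\mathrm PU,V\rangle=\langle U,V-\tilde{\mathrm P}V\rangle$.

If $V$ is supported in $\Omega$, then $\tilde{\mathrm P}V=0$. Hence $\mathrm PU=U$ on $\Omega$. For general $V$, the function $V-\tilde{\mathrm P}V\in\mathrm W^{k,p'}(\mathbb R^{n+1})$ vanishes on $\{\rho<0\}$. By upward translation, truncation and mollification, it is a limit in $\mathrm W^{k,p'}$ of elements of $\mathrm C_c^\infty(\Omega)$. Hence $\mathrm PU=0$ whenever $U_{|\Omega}=0$. ∎

## 4 On the optimal constant

Throughout this section, the measure is the Lebesgue measure.

### 4.1 A comparison of two product measures

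We first build two sets at distance of order $\sqrt m$ in $\mathbb R^m$ which cannot be separated by a function with small derivatives of order $k$.

**Lemma 4.1.** *Let $k\geqslant1$. There exist smooth probability densities $\eta_0,\eta_1$ on $\mathbb R$, with disjoint compact supports $J_0,J_1\subset[-2,2]$, such that for all integers $m\geqslant1$, all $p\in[m,+\infty]$ and all $F\in\mathrm W^{k,p}(\mathbb R^m)$,*
$$\Big|\int F\,\eta_0^{\otimes m}-\int F\,\eta_1^{\otimes m}\Big|\lesssim_k\sqrt m\,\|\nabla^kF\|_{\mathrm L^p(\mathbb R^m)}.$$

*Proof.* — Consider the Gauss–Legendre quadrature rules with $k$ and $k+1$ nodes, normalized as probability measures. Their supports are disjoint finite subsets of $(-1,1)$, because consecutive Legendre polynomials have no common zero. Both rules have the same moments of order less than $k$ as the uniform probability on $[-1,1]$. So the difference between the uniform probability and either rule is the $k$-th derivative of a bounded function supported in $[-1,1]$.

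We convolve all these objects with one smooth probability density supported near $0$. We obtain densities $\eta_0,\eta_1$ with supports as in the statement, a third density $\eta_*$, and $b_0,b_1\in\mathrm C_c^\infty(\mathbb R)$ such that
$$\eta_*-\eta_e=b_e^{(k)},\qquad|b_e|\leqslant C\eta_*,\qquad e\in\{0,1\}.$$
Here $C\geqslant1$ depends only on $k$, and we may assume that these five functions are bounded by $C$.

Fix $e$. For $\theta\in(0,1]$, let $\omega_\theta:=(1-\theta)\eta_e+\theta\eta_*$. Integrating by parts $k$ times,
$$\frac{\mathrm d}{\mathrm d\theta}\int F\,\omega_\theta^{\otimes m}=(-1)^k\sum_{i=1}^m\int\partial_i^kF(x)\,b_e(x_i)\prod_{j\neq i}\omega_\theta(x_j)\,\mathrm dx.$$
The modulus of this quantity is at most $\|\nabla^kF\|_{\mathrm L^p}\|W\|_{\mathrm L^{p'}}$, where
$$W(x):=\Big(\sum_{i=1}^mb_e(x_i)^2\prod_{j\neq i}\omega_\theta(x_j)^2\Big)^{1/2}.$$
Clearly $\|W\|_{\mathrm L^\infty}\leqslant\sqrt m\,C^m$. Since $\omega_\theta\geqslant\theta\eta_*$, the function $b_e$ vanishes wherever $\omega_\theta$ does, and the Cauchy–Schwarz inequality for the probability $\omega_\theta^{\otimes m}$ gives
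$$\|W\|_{\mathrm L^1}\leqslant\Big(m\int_{\{\omega_\theta>0\}}\frac{b_e^2}{\omega_\theta}\Big)^{1/2}\leqslant C\sqrt{m/\theta}.$$
As $m\leqslant p$, we deduce
$$\|W\|_{\mathrm L^{p'}}\leqslant\|W\|_{\mathrm L^1}^{1/p'}\|W\|_{\mathrm L^\infty}^{1/p}\leqslant C^2\sqrt{m/\theta}.$$
Integrating in $\theta$, we see that $\int F\,\eta_e^{\otimes m}$ is within $2C^2\sqrt m\,\|\nabla^kF\|_{\mathrm L^p}$ of $\int F\,\eta_*^{\otimes m}$, for both values of $e$. ∎

### 4.2 The two-sided estimate

Let $C(n,k,p,M)$ be the infimum of the constants for which, for every $M$-Lipschitz $\varphi:\mathbb R^n\to\mathbb R$, every $u\in\mathrm W^{k,p}(\Omega)$ has an extension $U\in\mathrm W^{k,p}(\mathbb R^{n+1})$ satisfying (1.1). Linearity is not required. We define $\dot C(n,k,p,M)$ in the same way, with $\|\nabla^k\cdot\|_{\mathrm L^p}$ on both sides of (1.1).

**Theorem 4.2.** *For all $n\geqslant1$, $k\geqslant1$, $p\in[1,+\infty]$ and $M\geqslant1$,*
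$$C(n,k,p,M)\sim_k\dot C(n,k,p,M)\sim_kM^k\min(n,p)^{\frac{k-1}2}.$$

*Proof.* — **Step 1:** Both upper bounds follow from Lemma 3.2 and Theorem 3.3 with $q=\min(n,p)$.

**Step 2:** A domain with two pockets. Let $m:=\lfloor\min(n,p)\rfloor$, so that $m\geqslant\frac12\min(n,p)$, and write $x=(x',x'')\in\mathbb R^m\times\mathbb R^{n-m}$. With $J_0,J_1$ from Lemma 4.1, set
$$c:=\min(1,\operatorname{dist}(J_0,J_1)),\qquad A_e:=J_e\times\dots\times J_e\subset\mathbb R^m.$$
Then $\operatorname{dist}(A_0,A_1)\geqslant c\sqrt m$. We take
$$\varphi(x):=M\operatorname{dist}(x',A_0\cup A_1),\qquad h:=\tfrac14cM\sqrt m.$$
In the variables $(x',y)$, the part of $\Omega$ below the height $h$ is the disjoint union of the two open sets
$$O_e:=\{M\operatorname{dist}(x',A_e)<y<h\},\qquad e\in\{0,1\}.$$

Fix a smooth function $g$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,+\infty)$. Let $u_0(x',y):=g(y/h)$ on $O_0$, and $u_0:=0$ on the rest of the domain. This function is smooth in the domain. On $O_0$ we have $|x'|\leqslant3\sqrt m$, and the ball of this radius in $\mathbb R^m$ has volume at most $(18\pi \mathrm e)^{m/2}$. Since $m\leqslant p$,
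$$\|\nabla^ku_0\|_{\mathrm L^p(O_0)}\lesssim_kh^{-k+1/p}.$$

If $m<n$, let $\beta_R(x''):=\beta(x''/R)$ for some nonzero $\beta\in\mathrm C_c^\infty(\mathbb R^{n-m})$. If $m=n$, the variable $x''$ is absent and $\beta_R:=1$. Set $u:=u_0\beta_R\in\mathrm W^{k,p}(\Omega)$. The terms of $\nabla^ku$ in which $\beta_R$ is differentiated have norm $o(\|\beta_R\|_{\mathrm L^p})$ as $R\to+\infty$. So for $R$ large enough,
$$\|\nabla^ku\|_{\mathrm L^p(\Omega)}\lesssim_kh^{-k+1/p}\|\beta_R\|_{\mathrm L^p}.\tag{4.1}$$

**Step 3:** The homogeneous lower bound. Let $U\in\mathrm W^{k,p}(\mathbb R^{n+1})$ be any extension of $u$. For almost every $(x'',y)$ with $0<y<h/2$, the function $U(\cdot,x'',y)$ equals $\beta_R(x'')$ almost everywhere on $A_0$, and $0$ almost everywhere on $A_1$. Lemma 4.1 gives
$$|\beta_R(x'')|\lesssim_k\sqrt m\,\|\nabla^kU(\cdot,x'',y)\|_{\mathrm L^p(\mathbb R^m)}.$$
We take the $\mathrm L^p$ norm in $(x'',y)$ and use (4.1):
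$$\|\nabla^kU\|_{\mathrm L^p}\gtrsim_k\frac{h^{1/p}}{\sqrt m}\|\beta_R\|_{\mathrm L^p}\gtrsim_k\frac{h^k}{\sqrt m}\|\nabla^ku\|_{\mathrm L^p(\Omega)}\sim_kM^km^{\frac{k-1}2}\|\nabla^ku\|_{\mathrm L^p(\Omega)}.\tag{4.2}$$
Since $\nabla^ku\neq0$, this is the lower bound for $\dot C$.

**Step 4:** The inhomogeneous lower bound. For $\lambda>0$, the set $\lambda^{-1}\Omega$ is again an $M$-Lipschitz epigraph. We extend $u(\lambda\cdot)$ with constant $2C(n,k,p,M)$ and dilate back. This yields an extension $U_\lambda$ of $u$ such that
$$\|\nabla^kU_\lambda\|_{\mathrm L^p}\leqslant2C(n,k,p,M)\sum_{l=0}^k\lambda^{l-k}\|\nabla^lu\|_{\mathrm L^p(\Omega)}.$$
We apply (4.2) to $U_\lambda$ and let $\lambda\to+\infty$. ∎

### 4.3 Some remarks

- Theorem 4.2 shows that the extension constant is bounded in $n$ exactly when $p<+\infty$ or $k\leqslant1$.

- There is no dimension-free statement for all bounded Lipschitz domains, even for $k=1$. Let $p<+\infty$, and let $U\in\mathrm W^{1,p}(\mathbb R^n)$ equal $1$ on the unit ball $B$. Integration along the exterior rays gives $n|B|\leqslant p\|U\|_{\mathrm L^p}^{p-1}\|\nabla U\|_{\mathrm L^p}$. The extension constant of $B$ is therefore at least $(n/p)^{1/p}$.

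- For each fixed $q$, the operator $\mathrm E$ is dimension-free for all $k$ and all finite $p$. The choice $q=\min(n,p)$ gives the optimal order for all $k$ at once, but it depends on $p$. We do not know whether one operator can have the optimal order for all $p$.

## 5 Applications: Lipschitz epigraphs in the Wiener space

#### Notation and definitions: Gaussian Sobolev spaces

Let $X:=\mathbb R^\infty\times\mathbb R$, with points $(x,y)$, and let $\gamma$ be the product of standard Gaussian measures. An abstract Wiener space reduces to this model by the choice of an orthonormal basis of its Cameron–Martin space. Let $M\geqslant1$, and let $\varphi:\mathbb R^\infty\to\mathbb R$ be a Borel function such that
$$|\varphi(x+h)-\varphi(x)|\leqslant M|h|_{\ell^2},\qquad x\in\mathbb R^\infty,\ h\in\ell^2.$$
We set $\Omega:=\{y>\varphi(x)\}$.

For example, let $(B_t)$ be a Brownian motion, $0<t_0<1$, and $g$ a continuous function. The events $\{\min_{[t_0,1]}(B-g)>0\}$ and $\{\max_{[t_0,1]}(B-g)>0\}$ are of this form, with $y=B_{t_0}/\sqrt{t_0}$ and $M=t_0^{-1/2}$.

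For fixed $n$ and $z=(x_{n+1},x_{n+2},\dots)$, the section $\Omega_z\subset\mathbb R^{n+1}$ is an $M$-Lipschitz epigraph. We write $\nabla_n$ for the gradient in $(x_1,\dots,x_n,y)$. A function $u\in\mathrm L^p(\Omega,\gamma)$ belongs to $\mathrm W^{k,p}(\Omega,\gamma)$ if the two following conditions hold:

- for every $n$ and almost every $z$, its section is in $\mathrm W^{k,p}_{\rm loc}(\Omega_z)$;
- $|\nabla^lu|:=\sup_n|\nabla_n^lu|$ belongs to $\mathrm L^p(\Omega,\gamma)$ for all $l\leqslant k$.

On $X$ itself, this definition gives the usual space $\mathbb D^{k,p}$ of Malliavin calculus, because the conditional expectations of $u$ given $(x_1,\dots,x_n,y)$ converge to $u$ in norm. With $\langle y\rangle:=(1+y^2)^{1/2}$, we also set
$$[u]_{k,p}:=\sum_{l=0}^k\big\|\langle y\rangle^{k-l}\,|\nabla^lu|\big\|_{\mathrm L^p(\Omega,\gamma)}.$$

#### The extension theorem

**Theorem 5.1.** *There is a linear operator $\mathcal E$, defined on $\bigcup_{p>1}\mathrm L^p(\Omega,\gamma)$, with $\mathcal Eu=u$ on $\Omega$, such that the following hold for every $p\in(1,+\infty)$.*

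1. *Let $k\in\mathbb N$. A function $u$ is the restriction of an element of $\mathrm W^{k,p}(X,\gamma)$ if and only if $u\in\mathrm W^{k,p}(\Omega,\gamma)$ and $[u]_{k,p}<+\infty$. In this case,*
$$\|\mathcal Eu\|_{\mathrm W^{k,p}(X,\gamma)}\sim_{k,p,M}[u]_{k,p}.$$
2. *For all $k\in\mathbb N$ and $\tilde p\in(1,p)$, $\mathcal E$ is bounded from $\mathrm W^{k,p}(\Omega,\gamma)$ to $\mathrm W^{k,\tilde p}(X,\gamma)$.*
3. *$\mathcal E$ is bounded from $\mathrm W^{k,p}(\Omega,\gamma)$ to $\mathrm W^{k,p}(X,\gamma)$ for every $k$ if and only if there is a constant $C$ such that*
$$\|\langle y\rangle v\|_{\mathrm L^p(\Omega,\gamma)}\leqslant C\|v\|_{\mathrm W^{1,p}(\Omega,\gamma)},\qquad v\in\mathrm W^{1,p}(\Omega,\gamma).\tag{5.1}$$
*This condition holds if $\Omega$ has any bounded $\mathrm W^{1,p}$ extension operator. It also holds if $\varphi$ is bounded above.*

*Proof.* — **Step 1:** The inequality (5.1) holds on $X$, and on $\Omega$ when $\varphi\leqslant a$ for some $a\geqslant0$.

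It suffices to work on an interval $(c,+\infty)$ with $-\infty\leqslant c\leqslant a$, equipped with the standard Gaussian measure $\gamma_1$. For $X$, we take $a=0$. Let $\beta$ be the continuous function equal to $-1$ on $(-\infty,-1]$, to $0$ on $[0,a]$, to $1$ on $[a+1,+\infty)$, and affine on the two remaining intervals. Then $\langle y\rangle\leqslant y\beta(y)+a+2$.

For $g\geqslant0$, we integrate $\int y\beta g\,\mathrm d\gamma_1$ by parts. Both boundary terms are non-positive, so
$$\int_c^{+\infty}\langle y\rangle g\,\mathrm d\gamma_1\leqslant\int_c^{+\infty}\big((a+3)g+|g'|\big)\,\mathrm d\gamma_1.$$
We take $g=Y^{p-1}|v|^p$ with $Y:=\min(\langle y\rangle,R)$, $R\geqslant1$. Hölder's inequality gives
$$\|Yv\|_{\mathrm L^p}\leqslant(a+2+p)\big(\|v\|_{\mathrm L^p}+\|v'\|_{\mathrm L^p}\big),$$
and we let $R\to+\infty$.

**Step 2:** If (5.1) holds, then $[u]_{k,p}\lesssim_{k,C}\|u\|_{\mathrm W^{k,p}(\Omega,\gamma)}$.

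We bound $\|\langle y\rangle^e|\nabla^lu|\|_{\mathrm L^p}$ for $e+l\leqslant k$, by induction on $e$. Suppose that $e+1+l\leqslant k$, and let $v:=\langle y\rangle^e|\nabla_n^lu|$. Then
$$|\nabla v|\leqslant\langle y\rangle^e\big(e|\nabla^lu|+|\nabla^{l+1}u|\big).$$
By the induction hypothesis, $v$ is bounded in $\mathrm W^{1,p}(\Omega,\gamma)$, uniformly in $n$. We apply (5.1) and let $n\to+\infty$.

The same argument works on $X$. With Step 1, it gives
$$[U_{|\Omega}]_{k,p}\lesssim_{k,p}\|U\|_{\mathrm W^{k,p}(X,\gamma)}.\tag{5.2}$$

**Step 3:** Extension in finite dimension. Here $\Omega\subset\mathbb R^{n+1}$, and $\mathrm E$ is the operator of Theorem 3.3 with $\kappa=1$ and $q=1$.

Choose a real $\theta\in\mathrm C_c^\infty((-1,1))$ with $\sum_{m\in\mathbb Z}\theta(\cdot-m)^2=1$, and set
$$\theta_m(y):=\theta(y\langle y\rangle-m),\qquad I_m:=\{y\mid|y\langle y\rangle-m|<1\}.$$
Each point lies in at most two of the intervals $I_m$. We have $2|y|\leqslant(y\langle y\rangle)'\leqslant2\langle y\rangle$, so $y^2$ varies by at most $2$ on $I_m$. Hence $\langle y\rangle\sim Y_m$ and $e^{-y^2/2}\sim G_m$ on $I_m$, for some numbers $Y_m$ and $G_m$. The higher derivatives of $y\langle y\rangle$ are bounded, so $|\theta_m^{(l)}|\lesssim_lY_m^l$.

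We define
$$\mathrm E^\gamma u:=\sum_{m\in\mathbb Z}\theta_m\,\mathrm E(\theta_mu),$$
which equals $u$ on $\Omega$. We apply Lemma 3.2 and (3.7) separately at each order. For the measure $\mathrm d\mu_1\,\mathrm dy$, this gives
$$\begin{aligned}\|\nabla^l[\theta_m\mathrm E(\theta_mu)]\|_{\mathrm L^p}&\lesssim_{l,p,M}\sum_{i=0}^lY_m^{l-i}\|\nabla^i(\theta_mu)\|_{\mathrm L^p(\Omega)}\\&\lesssim_{l}\sum_{i=0}^lY_m^{l-i}\|\nabla^iu\|_{\mathrm L^p(\Omega\cap\{y\in I_m\})}.\end{aligned}$$
We raise this to the power $p$, multiply by $G_m$ and sum over $m$. For the Gaussian measure on $\mathbb R^{n+1}$, we obtain
$$\|\mathrm E^\gamma u\|_{\mathrm W^{k,p}(\mathbb R^{n+1},\gamma)}\lesssim_{k,p,M}[u]_{k,p}.\tag{5.3}$$

**Step 4:** Passage to infinite dimension. Let $\mathcal E_nu$ be obtained by applying Step 3 on each section $\Omega_z\subset\mathbb R^{n+1}$. This function is jointly measurable, since it is built from $\varphi$ and $u$ by integrals, compositions with fixed functions, and series converging almost everywhere. It equals $u$ on $\Omega$. Integrating the $p$-th power of (5.3) in $z$, we get
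$$\sum_{l=0}^k\|\nabla_n^l\mathcal E_nu\|_{\mathrm L^p(X,\gamma)}\lesssim_{k,p,M}[u]_{k,p}.\tag{5.4}$$

Fix a free ultrafilter on the positive integers. For $u\in\mathrm L^p(\Omega,\gamma)$, let $\mathcal Eu$ be the weak limit of $(\mathcal E_nu)_n$ in $\mathrm L^p(X,\gamma)$ along it. This limit exists by (5.4) with $k=0$. It is linear in $u$ and equals $u$ on $\Omega$. It does not depend on $p$, since it is determined by testing against bounded functions.

Assume that $[u]_{k,p}<+\infty$, and fix $N$. For $n\geqslant N$ and $l\leqslant k$, the arrays $\nabla_N^l\mathcal E_nu$ are bounded in $\mathrm L^p$, so they also have weak limits. We test against products of a test function of $(x_1,\dots,x_N,y)$ and a bounded function of the other variables. This identifies the limits with $\nabla_N^l\mathcal Eu$ on almost every section. By weak lower semicontinuity, and then monotone convergence in $N$,
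$$\|\mathcal Eu\|_{\mathrm W^{k,p}(X,\gamma)}\lesssim_{k,p,M}[u]_{k,p}.$$

Together with (5.2), this proves point 1. Point 2 follows from Hölder's inequality, since $\langle y\rangle$ has moments of all orders. In point 3, the sufficiency of (5.1) is Step 2. Any bounded $\mathrm W^{1,p}$ extension operator yields (5.1), by (5.2) with $k=1$. The last assertion is Step 1. ∎

**Remark 5.2.** The weights in point 1 cannot be removed in general. Take
$$\varphi(x):=\min_{m\in\mathbb N}\big(10m+2|x_1-10m|\big).$$
For $a=10m$, let $v:=(1+a-y)_+$ on the triangle $\{2|x_1-a|<y-a<2\}$, and $v:=0$ on the rest of $\Omega$. As $a\to+\infty$, the normalized Gaussian measure on this triangle concentrates at the vertex $(a,a)$. Hence $\|\nabla v\|_{\mathrm L^p}/\|v\|_{\mathrm L^p}\to1$, while $\|\langle y\rangle v\|_{\mathrm L^p}\geqslant a\|v\|_{\mathrm L^p}$. So (5.1) fails.
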